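\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\hxs}{\mathfrak s}
\newcommand{\hxt}{\mathfrak t}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
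\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}
\title{Pre-modular fusion categories whose global dimension divides $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\geq5$ be a prime. We show that if the $p$-adic valuation of the global dimension of a modular fusion category lies in $(0,2-\frac{2}{p-1}]$, then it equals $2-\frac{2e}{p-1}$ for a divisor $e$ of $p-1$ or $p+1$. We deduce that only finitely many pre-modular fusion categories have a global dimension of degree $d\geq2$ whose norm is the $(d+1)$-st or $(d+2)$-nd power of a prime. The primes and degrees that occur are exactly those conjectured by Meng, Schopieray and Yu.
\end{abstract}

\section{Introduction}
All categories below are defined over $\C$. We write $\zeta_n=e^{2\pi i/n}$, and $\F_p$ for the field with $p$ elements. The degree and the norm $\Nm(\alpha)$ of an algebraic number $\alpha$ are those of the extension $\Q(\alpha)/\Q$.

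The global dimension of a fusion category is a totally positive cyclotomic integer, and its arithmetic restricts the category strongly. Its Galois conjugates all generate the same ideal \cite{Ostrik2009}, and only finitely many fusion categories have a global dimension of a given norm \cite[Theorem 3.1]{Schopieray}. For modular fusion categories there are further restrictions, which come from the Galois symmetry and the congruence property of the associated representations of $\SL_2(\Z)$ \cite{BNRW,DLN,NWZ}.

Several classification results are known when the global dimension is an integer. Pre-modular fusion categories of prime global dimension $p$ were determined in \cite{Schopieray}, non-simple modular fusion categories of dimension $p^2$ in \cite{Yu2023}, and pre-modular fusion categories of dimension $2p$ in \cite{Yu2026}. Meng, Schopieray and Yu \cite{MSY} then classified all fusion categories of prime global dimension.

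Less is known about irrational dimensions. Suppose that the global dimension has degree $d\geq2$ and norm $p^{d+k}$, where $p$ is a prime. For $k=-1$ and $k=0$ there are infinite families coming from $\mathfrak{sl}_2$. For $k=1$ and $k=2$, in contrast, \cite[Conjectures 6.5 and 6.6]{MSY} predict finite lists, which include quantum group categories of types $A_2$, $B_2$ and $G_2$ at the primes $11$, $13$ and $17$. Whether finiteness holds for every fixed $k\geq1$ is \cite[Question 6.7]{MSY}. The difficulty is that neither $p$ nor $d$ is bounded in advance. We prove the conjectured finiteness for pre-modular fusion categories, with the conjectured primes and degrees.

\begin{theorem}\label{main}
Let $\cC$ be a pre-modular fusion category whose global dimension has degree $d\geq2$ and norm $p^{d+k}$, where $p$ is a prime and $k\geq1$.
\begin{enumerate}
\item We have $d\leq3k+2$.
\item If $k=1$, then $(p,d)$ is $(5,2)$, $(7,3)$ or $(11,5)$. If $k=2$, then $(p,d)$ is one of
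\[
(3,3),\ (5,2),\ (7,3),\ (11,5),\ (13,3),\ (13,6),\ (17,8).
\]
All of these occur.
\item For each $k$ there are, up to tensor equivalence, only finitely many such categories with $d\geq k$. In particular, there are only finitely many with $k\leq2$.
\end{enumerate}
\end{theorem}

The condition $d\geq k$ says that the global dimension divides $p^2$. The theorem does not prove the conjectures of \cite{MSY} in full. They also concern categories without a braiding or a spherical structure, and they name the categories up to equivalence; we address neither point. The case $d<k$ of the question, which arises only for $k\geq3$, also remains open.

The main tool is Theorem \ref{valuation}, which applies to every modular fusion category, whatever its dimension. It says that the $p$-adic valuations of global dimensions in $(0,2-\frac2{p-1}]$ are indexed by divisors of $p\pm1$. To prove it we compare the elementary divisors of the $S$-matrix with the valuations of Gauss sums.

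Section \ref{preliminaries} collects what we need on formal codegrees, modular data and representations of $\SL_2(\F_p)$. In Section \ref{sectionvaluation} we prove Theorem \ref{valuation} and bound $d$. In Section \ref{sectionprime} we bound $p$, treating separately the cases where the normalized twist of the unit object is trivial and non-trivial, and we finish the proof of Theorem \ref{main}.

\section{Preliminaries}\label{preliminaries}
Given a prime $p$, we fix a valuation $v$ of $\overline\Q$ with $v(p)=1$. We denote the maximal ideal of its valuation ring by $\fm$, and put $\zeta=\zeta_p$.

\subsection{Pre-modular fusion categories}
We refer to \cite{EGNO} for the basic notions. Let $\cC$ be a pre-modular fusion category, that is, a braided spherical fusion category. Let $\cO(\cC)$ be its set of simple objects up to isomorphism, and let $d_X$ and $\theta_X$ be the dimension and the twist of $X\in\cO(\cC)$. We use the notation
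\[
D=\dim(\cC)=\sum_Xd_X^2,\qquad d=[\Q(D):\Q],\qquad \K=\Q(d_X:X\in\cO(\cC)),\qquad h=[\K:\Q].
\]
The formal codegree of a ring homomorphism $\varphi:\Gr(\cC)\to\C$ is $f_\varphi=\sum_X\varphi(X)\varphi(X^*)$. We have $\sum_X\varphi(X)\varphi'(X^*)=0$ for $\varphi'\neq\varphi$, and $\sum_\varphi1/f_\varphi=1$. The conjugates of a formal codegree are associates \cite{Ostrik2009}, so
\begin{equation}\label{eqnorm}
\Nm(D)=p^{d+k}\quad\text{implies}\quad v(D)=1+k/d.
\end{equation}
If $\Nm(D)$ is a power of $p$, then so is the Frobenius--Schur exponent $N$ of $\cC$, by the Cauchy theorem \cite[Theorem 3.9]{BNRW}. Moreover $\K$ lies in the real subfield $\Q(\zeta_N)^+$, and $N$ is the order of the twist when $\cC$ is modular \cite{NS}.

The next lemma is a case of the classical inclusion of the Noether different in the Dedekind different. Compare \cite[Proposition 3.4]{Yu2026}, where the same orthogonality locates the ramified primes.

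\begin{lemma}\label{different}
Let $F$ be the field generated by the values of $\varphi$. Then $f_\varphi$ lies in the different $\fd_F$ of $F/\Q$.
\end{lemma}
\begin{proof}
For $y\in F$, orthogonality gives $yf_\varphi=\sum_X\Tr_{F/\Q}(y\varphi(X^*))\varphi(X)$. This is integral if $y\in\fd_F^{-1}$.
\end{proof}

Recall that for odd $p$
\begin{equation}\label{eqdifferent}
v\bigl(\fd_{\Q(\zeta_{p^b})^+}\bigr)=b-\frac1{p-1}-\frac1{p^{b-1}(p-1)}.
\end{equation}

\begin{lemma}\label{reduction}
If $\Nm(D)$ is a power of an odd prime $p$, then $D$ is the global dimension of a modular fusion category.
\end{lemma}
\begin{proof}
The M\"uger center $\cC'$ is symmetric, so its dimension is an integer. It divides $D^2$, by \cite[Theorem 3.10]{DGNO} applied in the Drinfeld center of $\cC$, so it is a power of $p$. By Deligne's theorem, $\cC'\cong\operatorname{Rep}(P)$ for a $p$-group $P$. The twist of $\cC'$ is given by a central element of $P$ of order at most $2$, so it is trivial. Hence $\cC$ has a modularization, of dimension $D/|P|$ \cite{Bruguieres}. Take its Deligne product with a pointed modular fusion category of dimension $|P|$.
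\end{proof}

\subsection{Modular fusion categories}
Let $\cC$ be modular, with modular data $(S,T)$. The homomorphisms $\Gr(\cC)\to\C$ are $\varphi_X(Y)=S_{X,Y}/d_X$, with formal codegrees $D/d_X^2$. Let $V$ be the Hilbert space with orthonormal basis $\be_X$, $X\in\cO(\cC)$. Put $\hxs=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\hxt=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. There is a unitary representation $\rho$ of $\SL_2(\Z)$ on $V$ such that
\[
s=\rho(\hxs)=S/\Delta,\qquad \Delta^2=\pm D,
\]
and $t=\rho(\hxt)=\diag(t_X)$ is a scalar multiple of $T$. The matrix $s^2$ is a signed permutation matrix.

By \cite[Theorem II]{DLN}, every such lift $\rho$ factors through $\SL_2(\Z/n)$, where the level $n=\ord(t)$ divides $12\ord(T)$, and has entries in $\Q(\zeta_n)$. Moreover, if $\sigma_a(\zeta_n)=\zeta_n^a$ and $\sigma_a\circ\varphi_X=\varphi_{\hat\sigma_a(X)}$, then $G_a=\rho(\diag(a,a^{-1}))$ satisfies
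\begin{equation}\label{Galois}
\sigma_a(s)=G_as=sG_a^{-1},\qquad G_a\be_{\hat\sigma_a(X)}=\pm\be_X,\qquad t_{\hat\sigma_a(X)}=t_X^{a^2}.
\end{equation}
Checking on the generators, we obtain
\begin{equation}\label{Galois2}
\sigma_a(\rho(g))=\rho\bigl(\diag(a,1)\,g\,\diag(a,1)^{-1}\bigr).
\end{equation}
If $\ord(T)$ is prime to $6$, we may twist $\rho$ by a character of $\SL_2(\Z)$ so that $n=\ord(T)$.

\subsection{Representations of $\SL_2(\F_p)$}\label{subsectionWeil}
Let $p\geq5$. Put $E_+=\F_p\times\F_p$ and $E_-=\F_{p^2}$, with their non-trivial involutions $z\mapsto\bar z$. For $\eta=\pm1$, the Weil representation of $\SL_2(\F_p)$ on the space $W^\eta$ of functions on $E_\eta$ is given by
\[
(tf)(w)=\zeta^{w\bar w}f(w),\qquad (sf)(w)=\frac\eta p\sum_{z\in E_\eta}\zeta^{-(z\bar w+\bar zw)}f(z),\qquad (G_af)(w)=f(aw).
\]
It also satisfies $\sigma_a(s)=G_as$ and \eqref{Galois2}.

Let $z\mapsto z_1,z_2$ be the two homomorphisms $E_\eta\to\overline\F_p$. The first identifies $U_\eta=\{u:u\bar u=1\}$ with the subgroup of order $p-\eta$ of $\overline\F_p^\times$. Let $\omega$ be the Teichm\"uller character of $\overline\F_p^\times$ determined by $v$, and put
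\[
W_j^\eta=\{f\in W^\eta: f(uz)=\omega(u)^jf(z)\text{ for all }u\in U_\eta,\ z\in E_\eta\}.
\]
The following facts are standard \cite{Tanaka}. We have $W_j^\eta\cong W^\eta_{-j}$, and for $0<j<p-1$ the representation $W_j^+$ is induced from the character $\omega^j$ of the Borel subgroup. The only non-trivial constituent of $W_0^\pm$ is the Steinberg representation. Every other non-trivial irreducible representation lies in exactly one $W_j^\eta$ with $1\leq j\leq(p-\eta)/2$. For $b\neq0$, the $\zeta^b$-eigenspace of $t$ in $W_j^\eta$ is a line.

Regard $V$ and $W_j^\eta$ as representations of the $p$-primary factor of $\SL_2(\Z/pn)$. Let $\Pi_j^\eta$ be the projection of $V$ onto the sum of the isotypic components belonging to the non-trivial constituents of $W_j^\eta$. We say that $(\eta,j)$ \emph{occurs} if $\Pi_j^\eta\neq0$.

\begin{lemma}\label{occurs}
If $\sigma\in\Gal(\overline\Q/\Q)$ and $\sigma(\zeta_{p-\eta})=\zeta_{p-\eta}^r$, then $\sigma(\Pi_j^\eta)=\Pi_{rj}^\eta$. In particular, if $(\eta,j)$ occurs, then so does $(\eta,\gcd(j,p-\eta))$.
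\end{lemma}
\begin{proof}
Work over $\overline\Q$. By \eqref{Galois2}, the coordinatewise action of $\sigma$ twists $V$ and $W^\eta$ by the same automorphism of the group. It therefore permutes the isotypic components of $V$, and it carries equivariant maps $W_j^\eta\to V$ to equivariant maps $W_{rj}^\eta\to V$.
\end{proof}

In any representation of $\SL_2(\F_p)$, let $P_b$ be the projection onto the $\zeta^b$-eigenspace of $\hxt$. For a character $\chi$ of $\F_p^\times$, put $\Theta_\chi=\sum_{b\neq0}\chi(b)P_b$. Each character of $E_\eta^\times$ has the form
\[
\Lambda_{i,i'}(z)=\omega(z_1)^{-i}\omega(z_2)^{-i'}.
\]
Here $0\leq i,i'\leq p-2$ if $\eta=1$, while $0\leq i,i'\leq p-1$ and $(i,i')\neq(p-1,p-1)$ if $\eta=-1$. Extended by zero, $\Lambda_{i,i'}$ is an element of $W^\eta_{i'-i}$. The following is the usual computation of gamma factors over a finite field, cf.\ \cite{PS}.

\begin{lemma}\label{Gauss}
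Let $\chi=\omega^{-(i+i')}$. Then $\Lambda_{i,i'}$ is an eigenvector of $p\,\Theta_\chi s$, and its eigenvalue has valuation $(i+i')/(p-1)$.
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda_{i,i'}$ and $g(\Lambda)=\sum_z\Lambda(z)\zeta^{-(z+\bar z)}$. The restriction of $\Lambda$ to $\F_p^\times$ is $\chi$. For $w\in E_\eta^\times$ we have
\[
p(s\Lambda)(w)=\eta g(\Lambda)\Lambda(\bar w)^{-1}=\eta g(\Lambda)\chi(w\bar w)^{-1}\Lambda(w).
\]
So the eigenvalue is $\eta g(\Lambda)$. Now $g(\Lambda)$ is a Gauss sum over $\F_{p^2}$ or a product of two Gauss sums over $\F_p$, and Stickelberger's theorem \cite[Proposition 6.13]{Washington} gives its valuation.
\end{proof}

\section{Valuations of global dimensions}\label{sectionvaluation}
In this section $\cC$ is an arbitrary modular fusion category and $p\geq5$.

\begin{lemma}\label{level}
If $p^2\mid n$, then $v(D)>2-\frac2{p-1}$.
\end{lemma}
\begin{proof}
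Choose $X$ with $p^2\mid\ord(t_X)$. If $\sigma_a$ fixes $\varphi_X$, then $a\equiv\pm1\pmod{p^2}$ by \eqref{Galois}. So the field of values of $\varphi_X$ contains $\Q(\zeta_{p^2})^+$. Lemma \ref{different} and \eqref{eqdifferent} give $v(D)\geq v(D/d_X^2)\geq2-\frac1{p-1}-\frac1{p(p-1)}$.
\end{proof}

\begin{theorem}\label{valuation}
Let $\cC$ be a modular fusion category and $p\geq5$ a prime with $0<v(D)\leq2-\frac2{p-1}$. Then
\[
v(D)=2-\frac{2e}{p-1},
\]
where $e$ is a positive divisor of $p-1$ or of $p+1$. Moreover, if $(\eta,j)$ occurs, then $e\leq\gcd(j,p-\eta)<p-\eta$.
\end{theorem}
\begin{proof}
By Lemma \ref{level}, $\rho$ factors through $\SL_2(\F_p)\times\SL_2(\Z/n')$ with $p\nmid n'$. Accordingly $s=s_ps'$, where $s'$ has finite order and commutes with $\SL_2(\F_p)$. We decompose $V$ into irreducible $\SL_2(\F_p)$-modules $\pi$, on each of which $s'$ is a root of unity. The operators $G_a$, $P_b$ and $\Theta_\chi$ refer to the factor $\SL_2(\F_p)$. Notice that $\Theta_\chi$ is a diagonal matrix with integral entries.

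The entries of $S$ are algebraic integers and $S_{\one,\one}=1$, so the least valuation of an entry of $ps$ is $\mu=1-v(D)/2$. These entries lie in $\Q(\zeta_{pn'})$. Hence $\mu=e/(p-1)$ for an integer $e$ with $1\leq e\leq p-2$.

\emph{Step 1: if $(\eta,j)$ occurs and $0\leq j\leq p-2$, then $j\geq e$.} Choose a surjection $\iota:W^\eta_{-j}\to\pi$ onto a non-trivial summand. The vectors $P_b\Lambda_{j,0}$ with $b\neq0$ span $(1-P_0)W^\eta_{-j}$, and $(1-P_0)\pi\neq0$. So $\iota(\Lambda_{j,0})\neq0$. By Lemma \ref{Gauss}, the matrix $p\,\Theta_{\omega^{-j}}s$ has an eigenvalue of valuation $j/(p-1)$. Its entries have valuation at least $\mu$, so $j\geq e$.

\emph{Step 2: some $(\eta,j)$ with $0\leq j\leq e$ occurs.} Let $F=\Q(\zeta_{n'(p-1)})$. The valuation ring $R$ of $v$ in $F$ is a discrete valuation ring with uniformizer $p$. For a character $\chi$ of $\F_p^\times$, the projection $Q_\chi=\frac1{p-1}\sum_a\chi(a)^{-1}G_a$ has entries in $R$. Put $V_\chi=Q_\chi V$, and choose an $R$-basis of $Q_\chi R^{\cO(\cC)}$. Together these bases form a basis of $R^{\cO(\cC)}$.

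The operator $ps$ maps $V_\chi$ isomorphically onto $V_{\chi^{-1}}$. Fix $\chi$ such that the matrix $M$ of this map has an entry $y$ of valuation $\mu$. For $\sigma_a\in\Gal(F(\zeta)/F)$, Equation \eqref{Galois} gives $\sigma_a(M)=\chi(a)^{-1}M$. Hence $M/y$ has entries in $R$. Also $y/(1-\zeta)^e$ has valuation zero, so $\sigma_a(y)/y\equiv a^e\pmod\fm$. Thus $\chi=\omega^{-e}$.

The entries of $(ps)^{-1}$ have valuation at least $\mu-2$. So those of $(M/y)^{-1}$ have valuation at least $2\mu-2>-2$, and hence at least $-1$. Therefore every elementary divisor of $M/y$ is $1$ or $p$. At least one of them is $1$, so
\begin{equation}\label{eqdet}
v(\det M)<(1+\mu)\dim V_\chi.
\end{equation}

Suppose $P_0$ is non-zero on $V_\chi$ or $V_{\chi^{-1}}$. Then the Borel subgroup acts on a line in $V$ by $\omega^{\pm e}\neq1$, and $(1,e)$ occurs by Frobenius reciprocity.

Suppose instead that $P_0$ vanishes on both spaces. Since $G_a\Theta_\chi G_a^{-1}=\chi(a)^2\Theta_\chi$, the operator $\Theta_\chi$ maps $V_{\chi^{-1}}$ to $V_\chi$, and it has the integral inverse $\Theta_{\chi^{-1}}$. By \eqref{eqdet}, the endomorphism $p\,\Theta_\chi s$ of $V_\chi$ has an eigenvalue of valuation less than $1+\mu$. The space $(1-P_0)Q_\chi W^\eta$ is spanned by the $\Lambda_{i,i'}$ with $i+i'\equiv e\pmod{p-1}$. So $V_\chi=(1-P_0)Q_\chi V$ is spanned by the images of these vectors under equivariant maps to the non-trivial summands $\pi$. The non-zero images are eigenvectors, by Lemma \ref{Gauss}. For one of them we must have $i+i'<p-1+e$, and therefore $i+i'=e$. Then $(\eta,|i-i'|)$ occurs, which proves Step 2.

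The two steps show that $(\eta,e)$ occurs for some $\eta$. The last assertion of the theorem follows from Step 1 and Lemma \ref{occurs}. Applied to $(\eta,e)$, it gives $e\mid p-\eta$.
\end{proof}

\begin{remark}
For a simple Lie algebra of rank $r$ and Coxeter number $c$, the quantum group category of highest weights in the root lattice at a $p$-th root of unity, $p>c$, has $v(D)=r(p-1-c)/(p-1)$. Types $A_2$, $B_2$ and $G_2$ give $e=3$, $4$ and $6$. Type $E_7$ with $p=23$ gives $e=8$, and type $E_8$ with $p=37$ gives $e=12$.
\end{remark}

\begin{corollary}\label{degree}
Assume that $d\geq2$ and $\Nm(D)=p^{d+k}$ with $k\geq1$. Then $d\leq3k+2$, and either $p\mid d$ or $p=2md+1$ for an integer $m$. If $k\leq2$, then $p=2md+1$ and one of the following holds, where $e=m(d-k)$:
\begin{enumerate}
\item[(a)] $k=d=2$;
\item[(b)] $p-1=\ell e$, and $(\ell,d,k)$ is $(3,3,1)$, $(3,6,2)$, $(4,2,1)$, $(4,4,2)$ or $(6,3,2)$;
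\item[(c)] $(p,e,d,k)$ is $(11,4,5,1)$, $(11,3,5,2)$, $(17,6,8,2)$, $(17,6,4,1)$ or $(29,10,7,2)$.
\end{enumerate}
\end{corollary}
\begin{proof}
We may take $n$ to be a power of $p$. If $p\mid d$, then $p^2\mid n$, so $v(D)>3/2$ by Lemma \ref{level}. Then $5\leq d<2k$ by \eqref{eqnorm}, and $k\geq3$.

Otherwise $D\in\Q(\zeta)^+$ and $p=2md+1$. If $k\geq d$, there is nothing more to prove. If $k<d$, then Theorem \ref{valuation} applies, with $e=m(d-k)$. When $p-1=\ell e$ for an integer $\ell$, we get $k/d=1-2/\ell$. So $\ell\geq3$ and $d\leq3k$, and $k\leq2$ gives (b). When $e\nmid p-1$, we have $e\geq3$, and $e$ divides $p+1=2e+2mk+2$. Since $m\mid e$, it follows that $m\leq2$ and $m(d-k)\mid2mk+2$. So $d\leq3k+2$, and $k\leq2$ gives (c).
\end{proof}

\section{Modular fusion categories whose global dimension divides $p^2$}\label{sectionprime}
Until the proof of Theorem \ref{main}, we assume that $\cC$ is modular and
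\[
\Nm(D)=p^{d+k},\qquad d\geq2,\qquad 1\leq k\leq d,\qquad p=2md+1.
\]
We choose $\rho$ so that $n$ is a power of $p$. By Lemma \ref{level}, $n=p$ if $k<d$. Put $x_X=ps_{X,\one}$ and $x=x_\one$. Then $x_X=d_Xx$ and $x^2=\pm p^2/D$. So every $x_X$ is an algebraic integer dividing $p$, and
\[
v(x)=\frac{d-k}{2d}.
\]

The degree of $x$ divides $2d$, so $x=\sum_{u\in\F_p^\times}c(u)\zeta^u$ with unique integers $c(u)$. Let $H\subseteq\F_p^\times$ be the subgroup of order $2m$. It fixes $D$, so there is a character $\varepsilon:H\to\{\pm1\}$ with
\[
\sigma_a(x)=\varepsilon(a)x,\qquad c(au)=\varepsilon(a)c(u)\qquad(a\in H).
\]
We extend $\varepsilon$ by zero to $\F_p^\times$ and put $\beta=\sum_u\varepsilon(u)\zeta^u$. Let $\Xi$ be the set of the $d$ characters of $\F_p^\times$ that agree with $\varepsilon$ on $H$. For $\chi\in\Xi$, put
\[
\kappa(\chi)=\sum_{u\in\F_p^\times/H}c(u)\chi(u)^{-1}.
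\]
As $x$ is irrational, $\kappa(\chi)\neq0$ for some $\chi\neq1$. These numbers are algebraic integers and are permuted by Galois conjugation. Hence
\begin{equation}\label{eqkappa}
|\kappa(\chi)|\geq1\quad\text{for some }\chi\in\Xi,\ \chi\neq1.
\end{equation}

We shall compute valuations by the following rule, which comes from expanding in powers of $\zeta-1$. For integers $A_y$ and $0\leq r\leq p-2$,
\begin{equation}\label{eqmoments}
v\Bigl(\sum_{y\in\F_p}A_y\zeta^y\Bigr)=\frac r{p-1}
\iff r\text{ is the least exponent with }\sum_yA_yy^r\neq0\text{ in }\F_p.
\end{equation}

Let $\Pi$ be the projection of $V$ onto the vectors fixed by the principal congruence subgroup $\Gamma(p)$. If $y,y'\in V$ are fixed by $t^p$ and by all $G_a$ with $a\equiv1\pmod p$, then
\begin{equation}\label{eqlevel}
\langle sy,y'\rangle=\langle s\Pi y,\Pi y'\rangle.
\end{equation}
Indeed, modulo $n$ the group $\Gamma(p)$ is the product of its lower unipotent, diagonal and upper unipotent subgroups. So $\Pi y$ is the average of the vectors $s^{-1}t^{pi}sy$, and $t^p$ fixes $y'$.

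As in \cite[Proposition 4.6]{Yu2026}, we test $s$ on unit vectors supported on the Galois orbit $\cO_\one$ of $\one$, which has $h$ elements. If $\hat\sigma_a(\one)=\one$, then $a\bmod p$ lies in $H$ and $G_a\be_\one=\varepsilon(a)\be_\one$. So for $\chi\in\Xi$ the unit vector
\[
w_\chi=\frac1{\sqrt h}\sum_{\sigma_a\in\Gal(\K/\Q)}\chi(a)G_a^{-1}\be_\one
\]
is well defined, and $G_aw_\chi=\chi(a)w_\chi$. By \eqref{Galois},
\begin{equation}\label{eqcoordinates}
(sw_\chi)_X=\frac1{p\sqrt h}\sum_{\sigma_a\in\Gal(\K/\Q)}\chi(a)\sigma_a(x_X).
\end{equation}

\begin{lemma}\label{bound}
Let $1\neq\chi\in\Xi$. Then $\frac hd|\kappa(\chi)|\leq\sqrt p$. If $t_\one=1$, then $\frac hd|\kappa(\chi)|\leq1$. If equality holds in the latter, then $(sw_\chi)_X=0$ whenever $t_X^p\neq1$, and also whenever $t_X=1$ and $X\notin\cO_\one$.
\end{lemma}
\begin{proof}
Let $g(\chi)=\sum_a\chi(a)\zeta^a$, which has absolute value $\sqrt p$. Since $G_a$ acts on $sw_\chi$ by $\chi(a)^{-1}$,
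\[
\langle sw_\chi,w_{\chi^{-1}}\rangle=\sqrt h\,(sw_\chi)_\one=\frac h{pd}\,g(\chi)\kappa(\chi).
\]
The first inequality follows because $s$ is unitary.

Let $t_\one=1$, and put $y=\Pi w_\chi$ and $y'=\Pi w_{\chi^{-1}}$. Both are fixed by $t$. For $i\neq0$, the element $\hxs^{-1}\hxt^i\hxs$ of $\SL_2(\F_p)$ lies in $\langle\hxt\rangle\diag(-i^{-1},-i)\,\hxs\,\langle\hxt\rangle$. Thus
\[
\|P_0sy\|^2=\frac1p\sum_{i\in\F_p}\langle s^{-1}t^isy,y\rangle
=\frac1p\Bigl(\|y\|^2+\langle sy,y\rangle\sum_{i\neq0}\chi(-i^{-1})\Bigr)=\frac{\|y\|^2}p.
\]
By \eqref{eqlevel}, $|\langle sw_\chi,w_{\chi^{-1}}\rangle|=|\langle P_0sy,y'\rangle|\leq1/\sqrt p$. Equality forces $y=w_\chi$ and $P_0sw_\chi\in\C w_{\chi^{-1}}$, which gives the last assertion.
\end{proof}

\begin{proposition}\label{trivialtwist}
Assume $t_\one=1$.
\begin{enumerate}
\item If $k<d$, then $m=1$.
\item If $k=d$, then $p$ is bounded in terms of $d$. If $k=d=2$, then $p=5$.
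\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eqkappa} and Lemma \ref{bound}, we have $h=d$, and $|\kappa(\chi)|\leq1$ for all $\chi\neq1$. So $\K=\Q(D)$ is the fixed field of $H$.

\emph{Case 1: $\varepsilon$ is non-trivial.} Parseval's identity gives $d\sum_{u\in\F_p^\times/H}c(u)^2=\sum_\chi|\kappa(\chi)|^2\leq d$. So $c$ takes the values $\pm1$ on one coset of $H$ and vanishes elsewhere, and $x$ is a conjugate of $\beta$. As $\varepsilon(u)=u^m$ on $H$, rule \eqref{eqmoments} gives $v(x)=m/(p-1)$. Hence $k=d-1$ and $n=p$.

Define $f\in W^+$ by $f(z,0)=\varepsilon(z)$ and $f(0,z)=c(-z)$ for $z\neq0$, and $f=0$ elsewhere. Then $tf=f$ and
\[
\langle G_af,f\rangle=4m\,\varepsilon(a),\qquad\langle G_asf,f\rangle=4m\,\sigma_a(x)/p.
\]
By the Bruhat decomposition, $\langle gf,f\rangle=4m\langle\rho(g)\be_\one,\be_\one\rangle$ for all $g\in\SL_2(\F_p)$.

Write $x_X=\sum_{u\neq0}c_X(u)\zeta^u$ with integers $c_X(u)$. Their sum is zero, since $H$ acts on $x_X$ by $\varepsilon$. For $u\neq0$, the element $O_u=\sum_{a\neq0}\zeta^{-au}G_as$ of the group algebra therefore satisfies
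\[
O_u\be_\one=\sum_Xc_X(u)\be_X,\qquad (O_uf)(w_1,w_2)=\varepsilon(-u/w_2)+c(u/w_1)\quad(w_1w_2\neq0).
\]
Comparing $\langle P_bO_u\be_\one,O_1\be_\one\rangle$ with $\langle P_bO_uf,O_1f\rangle$, we obtain for $b\neq0$
\begin{equation}\label{eqframe}
\sum_{X:\,t_X=\zeta^b}c_X(u)c_X(1)=\varepsilon(u)+c(-u/b).
\end{equation}
Let $a\in\F_p^\times\setminus H$, and choose $b$ with $c(-a/b)=1$. The right side of \eqref{eqframe} is then $\varepsilon(u)+\varepsilon(u/a)$. Taking $u=1$ shows that exactly one $X$ in the sum has $c_X(1)\neq0$, and that $c_X(1)=\pm1$. Letting $u$ vary, we get $x_X=\pm(\beta+\sigma_a(\beta))$.

We finish with a norm congruence of the kind used by Gras \cite{Gras}. The element $1+\sigma_a(\beta)/\beta$ of $\K$ is a quotient of two divisors of $p$. It is congruent to $1+a^m\neq0$ modulo $\fm$, and $p$ is totally ramified in $\K$. So it is a unit, and its norm $\pm1$ is congruent to $(1+a^m)^d$. Thus the subgroup $J=\{a^m\}$ of order $2d$ in $\F_p^\times$ has the property
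\[
\xi\in J\setminus\{\pm1\}\ \Longrightarrow\ \xi+1\in J.
\]
Since $d\geq2$, the group $J$ contains some $\xi$ with $2\leq\xi\leq p-2$. It then contains $\xi,\dots,p-1$ and $p-\xi,\dots,p-1$. As $J=-J$, we get $J=\F_p^\times$, so $m=1$.

From now on $\varepsilon$ is trivial on $H$, so $\beta$ is a Gaussian period and all $x_X$ lie in $\K$. Let $c_1,\dots,c_d$ be the values of $c$ on the cosets of $H$. Then
\[
d-1\leq\sum_{i<j}(c_i-c_j)^2=\sum_{\chi\neq1}|\kappa(\chi)|^2\leq d-1.
\]
The first inequality is the estimate of \cite[Lemma 3.6]{Yu2026}: if the least value is taken $r$ times, the sum is at least $r(d-r)$. Equality means that one $c_i$ differs by $\pm1$ from all the others. So $\pm x$ is conjugate to an element of $\beta+\Z$, and $|\kappa(\chi)|=1$ for all $\chi\neq1$.

\emph{Case 2: $\varepsilon$ is trivial and $k<d$.} Now $v(x)>0$, so $\pm x$ is conjugate to $2m-\beta+pj$ for an integer $j$. By \eqref{eqmoments}, $v(x)=1/d$. Hence $|\Nm_{\K/\Q}(x)|=p$ and $d=k+2\geq3$. If $j\neq0$, every conjugate of $x$ has absolute value at least $p-4m\geq2m+1$, which is impossible because $(2m+1)^d>p$. So $j=0$. The inequality of arithmetic and geometric means gives
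\[
2m-\beta=\sum_{u\in H/\{\pm1\}}|1-\zeta^u|^2\geq m\prod_{u\in H}|1-\zeta^u|^{1/m}.
\]
Multiplying the corresponding inequalities for all cosets of $H$, we get $p\geq m^dp^{1/m}$. For $m=2$ this says $4d+1\geq4^d$, and for $m\geq3$ we have $m^d\geq3md>p$. Hence $m=1$, and (1) is proved.

\emph{Case 3: $k=d=2$.} Here $p\equiv1\pmod4$ and $\K=\Q(\sqrt p)$, whose fundamental unit $\epsilon$ has norm $-1$. We use the relation between second indicators and the Galois action at odd level, cf.\ \cite{CG}. Let $r=\sum_X\nu_2(X)X$, where the Frobenius--Schur indicator $\nu_2(X)$ is $\pm1$ for self-dual $X$ and $0$ otherwise. Bantay's formula \cite[Theorem 7.5]{NS} states that
\[
Dr=\Bigl(\sum_Xd_X\theta_X^2X\Bigr)\Bigl(\sum_Xd_X\theta_X^{-2}X\Bigr).
\]
So $\varphi_Y(r)=|(st^2s)_{\one,Y}/s_{\one,Y}|^2$. As $2$ is invertible modulo $n$, we have $st^2s\in\langle t\rangle G_as\langle t\rangle$ for some $a$. Hence $\varphi_Y(r)=|\sigma_a(x_Y)/x_Y|^2$, which is a power of $\epsilon^4$ because $x_Y$ divides $p$.

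Let $q=\Tr_{\K/\Q}(\epsilon)$, so that $\epsilon^2-1=q\epsilon$. Then all $\varphi_Y(r-\one)/q$ are algebraic integers. By orthogonality, so are the coefficients of $D(r-\one)/q$. The second element of $\cO_\one$ is self-dual, so one of these coefficients is $\pm D/q$. Thus $q$ is a power of $p$. But $p\mid q^2+4$, so $q=1$ and $p=5$.

\emph{Case 4: $k=d\geq3$.} Now $x$ is a unit. By Lemma \ref{bound} and \eqref{eqcoordinates}, $x_X$ is rational if $t_X^p\neq1$, and also if $t_X=1$ and $X\notin\cO_\one$. A rational $x_X$ equals $\pm1$, since it divides $p$ and $|x_X|<p$. The unit vector $sw_1$ has coordinates $\Tr_{\K/\Q}(x_X)/(p\sqrt d)$, so at most $p^2/3$ of the $x_X$ are rational. An object with $t_X^p\neq1$ would have at least $p(p-1)/2$ Galois conjugates. Hence $n=p$.

Let $Q$ be the projection onto the space $V^B$ of vectors fixed by the Borel subgroup, and put $A=pQsQ$. On $V^B$ the operator $A$ is self-adjoint. It acts by $p$ on the trivial constituents and by $-1$ on the Steinberg constituents. All twists are congruent to $1$ modulo $\fm$, so the balancing equation gives $S_{X,Y}\equiv d_Xd_Y$. Hence $ps=xS$ has rank one modulo $\fm$. The entries of $Q$ lie in $\frac1{p-1}\Z$, so $-1$ is at most a simple eigenvalue of $A$. Thus $p-A$ has rank at most one on $V^B$.

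Put $y_1=\sqrt d\,w_1$ and $\tau=\Tr_{\K/\Q}(x)$. Then $\langle Ay_1,y_1\rangle=d\tau$, and $\tau\equiv dx\not\equiv0\pmod\fm$. If $\cO_\one$ is the only Galois orbit on which $t$ is trivial, then $V^B=\C y_1$ and $\tau=-1$. Otherwise let $\cO$ be another such orbit, and put $y=\sum_{Y\in\cO}x_Y\be_Y$. By \eqref{Galois}, $y\in V^B$. Moreover
\[
\|y\|^2=|\cO|,\qquad\langle Ay_1,y\rangle=d|\cO|,\qquad\langle Ay,y\rangle=|\cO|\tau',
\]
where $\tau'=x_Y(psy)_Y$ is an algebraic integer independent of $Y\in\cO$. The rank condition gives $(p-\tau)(p-\tau')=d|\cO|$. As $|\cO|$ divides $p-1$, we conclude that $p-\tau$ divides $d(\tau-1)$.

So either $\tau=\pm1$, or $p\leq|\tau|+d|\tau-1|$. In the first case $\pm1=\Nm_{\K/\Q}(x)\equiv(\tau/d)^d\pmod p$, so $p\mid d^{2d}-1$. In the second case we use that all conjugates of $\beta$ lie within $\sqrt p$ of their mean, as one sees by expressing them through Gauss sums. The same then holds for $x$. Some conjugate of the unit $x$ has absolute value at most $1$, so $|\tau|\leq d(\sqrt p+1)$. In both cases $p$ is bounded in terms of $d$.
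\end{proof}

\begin{proposition}\label{nontrivialtwist}
If $t_\one\neq1$, then $\frac{p-1}2$ divides $h$, and $h\leq d\sqrt p$. In particular $p\leq4d^2+1$.
\end{proposition}
\begin{proof}
By \eqref{Galois}, $\hat\sigma_a(\one)=\one$ forces $a\equiv\pm1\pmod p$. This gives the divisibility. The inequality follows from \eqref{eqkappa} and Lemma \ref{bound}.
\end{proof}

To obtain the exact list of primes, we need a formula for $x$.

\begin{lemma}\label{Bessel}
Assume $t_\one=\zeta^b$ with $b\neq0$, and $p\nmid h$. There are rational-valued functions
\[
\psi_\eta=\sum_{0\leq j\leq(p-\eta)/2}\alpha_j^\eta(\omega^j+\omega^{-j})
\]
on $U_\eta$, where $\alpha_j^\eta\geq0$, $\sum_{\eta,j}\alpha_j^\eta\leq1$, and $\alpha_j^\eta=0$ unless $(\eta,j)$ occurs, such that
\begin{equation}\label{eqBessel}
x=\sum_{y\in\F_p}A_y\zeta^{-by},\qquad A_y=\frac12\sum_\eta\eta\sum_{\substack{u\in U_\eta\\u+u^{-1}=y}}\psi_\eta(u).
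\end{equation}
They satisfy $\psi_\eta(-u)=\varepsilon(-1)\psi_\eta(u)$. If $k<d$, then all $A_y$ and all values of $\psi_\pm$ are integers, and $\sum_yA_y=0$.
\end{lemma}
\begin{proof}
Put $\alpha_j^\eta=\langle\Pi_j^\eta\be_\one,\be_\one\rangle$, except that $\alpha_0^-=0$, so that the Steinberg representation is counted once. The values of $\psi_\eta$ are rational by Lemma \ref{occurs}. Since $p\nmid h$, Equation \eqref{eqlevel} applies to $\be_\one$. The vector $\Pi\be_\one$ has no trivial component, and $pP_bs$ acts on the line $P_bW_j^\eta$ by
\[
\eta\sum_{u\in U_\eta}\omega(u)^j\zeta^{-b(u+u^{-1})}.
\]
This proves \eqref{eqBessel}. The operator $G_{-1}$ acts on $W_j^\eta$ by $(-1)^j$ and on $\be_\one$ by $\varepsilon(-1)$, which gives the parity of $\psi_\eta$.

Let $k<d$. Then $n=p$, so $\psi_+(1)+\psi_-(1)=2$. Each $y\neq\pm2$ equals $u+u^{-1}$ for exactly one $\eta$ and one pair $u^{\pm1}\in U_\eta$, and then $A_y=\eta\psi_\eta(u)$. Also $A_{\pm2}\equiv\psi_+(\pm1)\equiv-\psi_-(\pm1)\pmod\Z$. As $x$ is an algebraic integer, all $A_y$ are congruent to one rational number $\delta$ modulo $\Z$. Hence $\psi_+(u)\equiv\delta\equiv-\psi_-(u')$ for all $u$ and $u'$. The Steinberg representation does not occur, by Theorem \ref{valuation}, so $\sum_u\psi_\eta(u)=0$ and $\sum_yA_y=0$. Therefore $(p-1)\delta$ and $p\delta$ are integers, and so is $\delta$.
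\end{proof}

\begin{proposition}\label{exact}
If $k\leq2$, then $m=1$ or $(p,d,k)=(13,3,2)$.
\end{proposition}
\begin{proof}
Assume $m\geq2$. Then $t_\one\neq1$ by Proposition \ref{trivialtwist}.

First let $k=d=2$. By Proposition \ref{nontrivialtwist}, $p$ is $13$ or $17$. As $v(x)=0$ and $\sigma_a(x)\equiv x\pmod\fm$, the character $\varepsilon$ is trivial. So $x$ is a unit of $\Q(\sqrt p)$, and for the quadratic character $\chi$ its two conjugates differ by $|\kappa(\chi)|\sqrt p$. For $p=17$ all units lie in $\Z[\sqrt{17}]$, so $\frac hd|\kappa(\chi)|\geq8$, against Lemma \ref{bound}.

For $p=13$ the same lemma gives $h=6$ and $|\kappa(\chi)|=1$. So $t_\one$ has order $13$, and Lemma \ref{Bessel} applies. The coefficient $A_y$ is constant on the non-zero squares and on the non-squares, and the two values differ by $\pm1$. For $u\in U_-\setminus\{\pm1\}$, the values of $u+u^{-1}$ are $\pm3,\pm5,\pm6$. Here $\pm3$ are squares, while $2,\pm5,\pm6$ are not. View $\psi_-+A_2$ as a function on $U_-/\{\pm1\}$, a group of order $7$. Its value at the identity is $(\psi_+(1)+\psi_-(1))/2\leq1$. It takes a value $\delta=\pm1$ on one pair of inverse elements, and vanishes elsewhere. Its Fourier coefficients at the non-trivial characters are non-negative, so $1+2\delta\cos(2\pi j/7)\geq0$ for $j=1,2,3$. This fails for $j=1$ or for $j=3$.

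Now let $k<d$, so that we are in case (b) or (c) of Corollary \ref{degree}. If $e=2$, then $m=2$ and $d=k+1$, and since $p$ is prime we get $(p,d,k)=(13,3,2)$. Suppose $e\geq3$. With the notation of Lemma \ref{Bessel}, define elements of $\overline\F_p$ by
\[
\mu_r=\sum_yA_yy^r,\qquad\gamma_j=\gamma_{-j}=\sum_\eta\eta\sum_{u\in U_\eta}\psi_\eta(u)u^j.
\]
Then $\mu_r=\frac12\sum_i\binom ri\gamma_{r-2i}$. If $\gamma_j\neq0$, then $\omega^j$ appears in some $\psi_\eta$, so $e\leq\gcd(j,p-\eta)<p-\eta$ by Theorem \ref{valuation}. In particular $\gamma_j=0$ for $|j|<e$, and
\[
\mu_e=\gamma_e,\qquad\mu_{e+2}=\gamma_{e+2}+(e+2)\gamma_e,\qquad\mu_{e+4}=\gamma_{e+4}+(e+4)\gamma_{e+2}+\binom{e+4}2\gamma_e.
\]
As $v(x)=e/(p-1)$, we have $\mu_e\neq0$ by \eqref{eqmoments}. Since $\sum_yA_y=0$, we also have $A_{ay}=\varepsilon(a)A_y$ for $a\in H$. So $\mu_r=0$ unless $r\equiv e\pmod{2m}$. It follows that
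\[
\gamma_{e+2}=-(e+2)\gamma_e\neq0.
\]
A proper divisor of $e+2$ is smaller than $e$, so $e+2$ divides $p-1$ or $p+1$. In case (b) this means that $e+2$ divides $2\ell$ or $2\ell-2$. Going through the cases (b) and (c), we are left with
\[
(p,e)=(19,3),\ (61,10),\ (13,4),\ (17,4),\ (17,6).
\]

For the first two pairs $d=3$ and $m\geq3$, so $\mu_{e+4}=0$. But $\gcd(e+4,p\pm1)<e$, so $\gamma_{e+4}=0$. Then $\mu_{e+4}=-\frac12(e+4)(e+1)\gamma_e\neq0$, a contradiction.

For the last three pairs, choose $\eta$ with $3\mid p-\eta$. By Theorem \ref{valuation}, the characters that appear in $\psi_\eta$ have order $2$ or $3$. So $\psi_\eta=\alpha(\lambda+\lambda^{-1})+\alpha'\lambda'$, with $\lambda$ cubic and $\lambda'$ quadratic. One of $e$ and $e+2$ equals $(p-\eta)/3$, and only $\lambda^{\pm1}$ contributes to the corresponding $\gamma_j$. Thus $\alpha>0$. The other of $\gamma_e$ and $\gamma_{e+2}$ comes from a different character, so $\alpha<1$. However, the values $2\alpha\pm\alpha'$ and $-\alpha\pm\alpha'$ of $\psi_\eta$ are integers. So $2\alpha$ and $3\alpha$ are integers, and hence so is $\alpha$. This is the final contradiction.
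\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $p\geq5$. By Lemma \ref{reduction}, we may assume that $\cC$ is modular when bounding $p$ and $d$. Part (1) is in Corollary \ref{degree}. For $k\leq2$, that corollary and Proposition \ref{exact} leave exactly the pairs with $p\geq5$ listed in (2). If $d\geq k$, then either $p\mid d$, or $p$ is bounded in terms of $d$ by Propositions \ref{trivialtwist} and \ref{nontrivialtwist}.

Next let $p\leq3$. Then $d$ is a power of $p$, and $\Q(D)$ contains $\Q(\sqrt2)$ or $\Q(\zeta_9)^+$. Lemma \ref{different} gives $v(D)\geq4/3$, so $d\leq3k$. If $d>p$, then $\Q(D)$ contains $\Q(\zeta_{16})^+$ or $\Q(\zeta_{27})^+$, whose differents have valuations $11/4$ and $22/9$. In that case $k>d$. So $k\leq2$ forces $d=p$, and we must exclude $p=2$ and $(p,k)=(3,1)$.

Suppose $p=2$ and $k\leq2$. The geometric mean over Galois conjugates is superadditive, and it is at least $1$ for each $d_X^2$. As $D$ is irrational, this gives the strict inequality $\rank(\cC)<\Nm(D)^{1/2}\leq4$. Suppose $(p,k)=(3,1)$. Then $D$ generates the different of $\Q(\zeta_9)^+$, so the trace of $1/D$ is a positive integer. From $\sum_\varphi1/f_\varphi=1$ we get $\rank(\cC)=3$. But by Ostrik's classification of pre-modular fusion categories of rank at most $3$ \cite{Ostrik2003,Ostrik2008}, an irrational global dimension of such a category lies in $\Q(\sqrt5)$ or $\Q(\zeta_7)$. So both cases are impossible.

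Every pair in (2) is realized by a category listed in \cite[Conjectures 6.5 and 6.6]{MSY} that is a Deligne product of pointed and quantum group categories, and is pre-modular. Finally, for fixed $k$ and $d\geq k$ we have bounded both $d$ and $p$, and hence $\Nm(D)$. So (3) follows from \cite[Theorem 3.1]{Schopieray}.
\end{proof}

\end{document}
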